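\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand\F{\mathbf{F}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\rank{\operatorname{rank}}
\newcommand\diag{\operatorname{diag}}
\newcommand\tr{\operatorname{tr}}
\newcommand\al{\alpha}
\newcommand\wh{\widehat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Proof of Rank Universality for Near Uniform Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koenig and Nguyen proved that a random matrix over $\F_q$ with independent near uniform entries has the rank statistics of a uniform matrix, up to an error $(C'/q)^{cn}$, even if a small proportion of each column is arbitrary. We give a one page proof with explicit constants. The columns are replaced by uniform ones, and the cost of each replacement is bounded by one application of Cauchy--Schwarz and Parseval. No classification of normal vectors is needed.

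The same argument handles alternating matrices, and one more lemma handles symmetric matrices. For the latter we identify an extra error term that is needed in characteristic two.
\end{abstract}

\maketitle

\section{Introduction}

The rank of a large random matrix over a finite field is expected to depend very little on the law of the entries. For uniform entries its distribution is classical, and Fulman and Goldstein \cite{FG} found the exact order of the rate of convergence. Universality for entries that are not too concentrated was studied by Maples \cite{M} and Wood \cite{W}, among others.

Fix $C\ge 1$. Following Koenig and Nguyen \cite{KN}, call a random variable $\xi\in\F_q$ \emph{near uniform} if
\[
\P(\xi=y)\le C/q\qquad\text{for all }y\in\F_q.
\]
We call any other matrix entry, for example a deterministic one, \emph{exceptional}. The main theorem of \cite{KN} gives universality with error $(C'/q)^{cn}$ and allows linearly many exceptional entries in each column. Its proof exposes the columns in order. It shows that the early columns are linearly independent, rules out sparse normal vectors, counts and rules out structured normal vectors, and then compares the evolution of the rank with that of the uniform model.

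Here we avoid these steps by combining two known ideas. The first is Lindeberg's replacement method. The closest earlier work is that of Lvov \cite{Lv}, who replaces columns one at a time in iid matrices over finite local rings and expands the error in characters; see also \cite[Section 18]{Se}. Lvov bounds the expansion by the triangle inequality, and then needs a separate estimate for the characters that annihilate the matrix with atypically large probability. That theorem applies to small fields, where the bound of \cite{KN} says nothing. However, its constants depend on the ring and on the smallest atom of the entry law, and it allows no exceptional entries, so it does not give the theorem of \cite{KN}.

The second idea is to \emph{square} the error before averaging it, as in the small-bias form of the leftover hash lemma due to Dodis and Smith \cite{DS} (see also \cite{TH}). Our Lemma \ref{lem:linear} is a version of their estimate. The observation of this note is that, after squaring, all normal vectors can be treated alike: the trivial bound obtained from a single nonzero coordinate is already enough, even with exceptional entries.

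\subsection{Random matrices of independent entries}
For a matrix $M$ with $n$ rows let $Q(M)=n-\rank(M)$. For $m\ge0$ let $Q_{m,\infty}$ be the limit in law, as $n\to\infty$, of $Q(U)$ for a uniform $n\times(n+m)$ matrix $U$, and put $Q_\infty=Q_{0,\infty}$. Explicitly (see \cite{FG}),
\[
\P(Q_{m,\infty}=d)=q^{-d(m+d)}\frac{\prod_{i>d}(1-q^{-i})}{\prod_{i=1}^{m+d}(1-q^{-i})}.
\]

\begin{theorem}[independent entries]\label{thm:main}
Let $N=n+m$ and let $M$ be an $n\times N$ matrix with independent entries in $\F_q$. Suppose that each column has at most $s$ exceptional entries and each row has at least $r$ near uniform entries, where $r>s\ge0$ are real. Then
\[
\|Q(M)-Q_{m,\infty}\|_{TV}\le (N+1)\,C^{n/2}\Big(\frac Cq\Big)^{(r-s)/2}.
\]
\end{theorem}

Part (i) below is the main theorem of Koenig and Nguyen \cite[Theorem 1.4]{KN}, and part (ii) gives \cite[Theorems 1.2 and 1.6]{KN}.

\begin{corollary}\label{cor:main}
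Let $M$ have independent entries.
\begin{enumerate}
\item[(i)] Let $M$ be $n\times n$ and $\al>0$. Suppose that the exceptional entries of column $j$ have their indices in a set $F_j\subset[n]$ with $|F_j|<\al n$, and that no index belongs to more than $(1-12\al)n$ of these sets. Then
\[
\|Q(M)-Q_\infty\|_{TV}\le (C'/q)^{cn},\qquad c=11\al/2,\quad C'=C(2\sqrt C)^{1/c}.
\]
\item[(ii)] If $M$ is $n\times(n+m)$ with no exceptional entries, then $\|Q(M)-Q_{m,\infty}\|_{TV}\le(4C^2/q)^{(n+m)/2}$.
\end{enumerate}
\end{corollary}

Universality can fail when $r=s$. Take $N=n$ even, put zeros in the lower left quarter, and make the other entries uniform. Then $r=s=n/2$, and the probability of invertibility tends to $\P(Q_\infty=0)^2$.

\subsection{Random symmetric matrices}
The corank of a uniform symmetric matrix has a limit $Q_{sym}$, given by (see \cite{Mac,FG})
\[
\P(Q_{sym}=d)=\frac{\prod_{i\ge0}(1-q^{-2i-1})}{\prod_{i=1}^d(q^i-1)}.
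\]

\begin{theorem}[symmetric matrices]\label{thm:sym}
Let $M$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent. Suppose that each column has at most $s$ exceptional entries off the diagonal, where $0\le 3s<n-2$. Then
\[
\|Q(M)-Q_{sym}\|_{TV}\le 5n\,C^{n/2}\Big(\frac Cq\Big)^{(n-2-3s)/4}+\eta,
\]
where $\eta=0$ if $q$ is odd and $\eta=\P(\diag M=0)$ if $q$ is even.
\end{theorem}

The term $\eta$ cannot be dropped. If $q$ is even, a symmetric matrix with zero diagonal has even rank. For odd $n$ it is therefore always singular, whereas $\P(Q_{sym}=0)\ge1/3$. So \cite[Theorem 1.9]{KN}, which permits a zero diagonal, must either be read with $q$ odd or be given such a term.

The arguments for symmetric matrices in \cite{KN}, and for other entry laws in \cite{FJSS,Sh}, use a structure theorem for almost normal vectors, decoupling as in \cite{CTV}, and an analysis of the process of growing corners. In our setting one more Parseval estimate, Lemma \ref{lem:quad}, takes their place.

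\subsection{Random alternating matrices}
A matrix is alternating if $M^T=-M$ and its diagonal is zero; we allow any $q$. Let $Q_{alt}$ be the limiting corank of uniform alternating matrices whose size has the parity of $n$. Then $\P(Q_{alt}=d)=q^d\,\P(Q_{sym}=d)$ for $d\equiv n \pmod 2$ (see \cite{FG}).

\begin{theorem}[alternating matrices]\label{thm:alt}
Let $M$ be an alternating $n\times n$ matrix whose entries above the diagonal are independent. Suppose that each column has at most $s$ exceptional entries off the diagonal, where $0\le 2s<n-1$. Then
\[
\|Q(M)-Q_{alt}\|_{TV}\le (n+1)\,C^{n/2}\Big(\frac Cq\Big)^{(n-1-2s)/2}.
\]
\end{theorem}

\begin{corollary}\label{cor:sym}
Let $M$ be a symmetric or alternating $n\times n$ matrix with independent entries on and above the diagonal. Suppose that each column has fewer than $n/12$ exceptional entries, not counting the diagonal in the alternating case. With $c=1/48$ and $C'=C(5\sqrt C)^{48}$ we have, respectively,
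\[
\|Q(M)-Q_{sym}\|_{TV}\le(C'/q)^{cn}+\eta,\qquad \|Q(M)-Q_{alt}\|_{TV}\le(C'/q)^{cn}.
\]
\end{corollary}

This gives \cite[Theorem 1.12]{KN} and the corrected form of \cite[Theorem 1.9]{KN}. It also gives \cite[Theorem 1.8]{KN} for every $q$, since $\eta\le(C/q)^n$ when no entry is exceptional. We do not discuss the separate results of \cite{KN} on $\operatorname{GL}_n(\F_q)$ and on uniform matrices with a prescribed corner.

\subsection{Organization of paper}
Section \ref{sec:ind} is the complete proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}. Section \ref{sec:sym} treats matrices with symmetry. The convergence rates that we need for the uniform models follow from \cite{FG}, but Gaussian elimination gives them in a few lines, so we include proofs.

\subsection{Notation}
Put $\theta=C/q$. All the bounds above are trivial when $\theta>1$, so we assume $1/q\le\theta\le1$. We write $\|Y-Z\|_{TV}$ for half the $\ell^1$ distance between the laws of $Y$ and $Z$.

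Let $e(y)=\exp(2\pi i\tr(y)/p)$, where $p$ is the characteristic and $\tr$ is the trace to $\F_p$. For a function $f$ on $\F_q^k$ put $\wh f(a)=\sum_x f(x)e(a\cdot x)$. Parseval's identity reads $\sum_a|\wh f(a)|^2=q^k\sum_x|f(x)|^2$. For a subspace $W\subset\F_q^k$ we have $|W||W^\perp|=q^k$ and
\begin{equation}\label{eq:orth}
1_{x\in W}=\frac1{|W^\perp|}\sum_{a\in W^\perp}e(a\cdot x).
\end{equation}
For a probability measure $\mu$ on $\F_q^k$ put
\[
K(\mu)=\sum_a|\wh\mu(a)|^2=q^k\sum_x\mu(x)^2.
\]
If $\mu$ is the law of a vector with independent entries, at most $s$ of them exceptional, then
\begin{equation}\label{eq:K}
K(\mu)\le q^k\max_x\mu(x)\le q^k\theta^{k-s}=C^k\theta^{-s}.
\end{equation}

\section{Independent entries: proof of Theorem \ref{thm:main}}\label{sec:ind}

Given all columns but one, the rank depends only on whether the remaining column lies in their span. The first lemma compares the probability of this event with its value for a uniform column.

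\begin{lemma}\label{lem:linear}
Let $\mu$ be a probability measure on $\F_q^k$, and let $W$ be a random subspace with $\P(a\in W^\perp)\le\rho$ for every $a\neq0$. Then
\[
\E\big|\mu(W)-|W|/q^k\big|\le\sqrt{K(\mu)\rho/q}.
\]
\end{lemma}

\begin{proof}
Let $h=|W^\perp|=q^k/|W|$. By \eqref{eq:orth} and Cauchy--Schwarz,
\[
\Big|\mu(W)-\frac1h\Big|^2=\Big|\frac1h\sum_{a\in W^\perp\setminus\{0\}}\wh\mu(a)\Big|^2\le\frac{h-1}{h^2}\sum_{a\ne0}1_{a\in W^\perp}\,|\wh\mu(a)|^2 .
\]
Either $h=1$ or $h\ge q$, so $(h-1)/h^2\le1/q$. The right side therefore has expectation at most $K(\mu)\rho/q$, and the lemma follows from $(\E|Y|)^2\le\E|Y|^2$.
\end{proof}

\begin{lemma}\label{lem:uniform}
If $U_n$ is a uniform $n\times(n+m)$ matrix, then $\|Q(U_n)-Q_{m,\infty}\|_{TV}\le q^{-(n+m)}$.
\end{lemma}

\begin{proof}
Condition on the first row of $U_l$. If it is nonzero, column operations depending only on this row turn it into $(1,0,\dots,0)$ and keep the other rows uniform. Deleting the first row and column then leaves a copy of $U_{l-1}$ with the same corank. Hence $\|Q(U_l)-Q(U_{l-1})\|_{TV}\le q^{-(l+m)}$. Now sum over $l>n$.
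\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U$ be a uniform $n\times N$ matrix independent of $M$. Let $M^{(j)}$ take its first $j$ columns from $U$ and the others from $M$, so that $M^{(0)}=M$ and $M^{(N)}=U$. Uniform entries are near uniform, so every $M^{(j)}$ satisfies the hypotheses of the theorem.

Fix $j\in[N]$. Let $W$ be the span of the $N-1$ columns shared by $M^{(j-1)}$ and $M^{(j)}$, and let $\mu$ be the law of column $j$ of $M$. Given $W$, both matrices have rank $\dim W$ or $\dim W+1$. The smaller value has probability $\mu(W)$ for $M^{(j-1)}$ and $|W|/q^n$ for $M^{(j)}$. Thus
\begin{equation}\label{eq:swap}
\|Q(M^{(j-1)})-Q(M^{(j)})\|_{TV}\le\E\big|\mu(W)-|W|/q^n\big|.
\end{equation}

Let $a\neq0$, and choose $i$ with $a_i\ne0$. At least $r-1$ of the shared columns have a near uniform $i$th entry. Conditioning on its other entries shows that such a column is orthogonal to $a$ with probability at most $\theta$. The columns are independent, so $\P(a\in W^\perp)\le\theta^{r-1}$. By Lemma \ref{lem:linear} and \eqref{eq:K}, the right side of \eqref{eq:swap} is at most
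\[
\sqrt{C^n\theta^{-s}\,\theta^{r-1}/q}\le C^{n/2}\theta^{(r-s)/2}.
\]
Sum over $j$ and apply Lemma \ref{lem:uniform}. Its error $q^{-N}$ is at most $\theta^{(r-s)/2}$ because $r\le N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take $(r,s)=(12\al n,\al n)$ for (i) and $(r,s)=(N,0)$ for (ii), and use $N+1\le2^N$.
\end{proof}

\section{Symmetric and alternating matrices: proof of Theorems \ref{thm:sym} and \ref{thm:alt}}\label{sec:sym}

We now replace a row and the matching column together. We first describe how the rank depends on them, then estimate the quadratic form that appears in the symmetric case, and finally carry out the replacement.

\subsection{Adding a row and a column}
Let $A$ be a symmetric or alternating $k\times k$ matrix with column span $W$, so that $W^\perp=\ker A$. Define $\phi(Av)=v^TAv$. This is a well defined function on $W$, and it is zero in the alternating case. The following fact is standard (compare \cite{Mac,CTV}).

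\begin{lemma}\label{lem:border}
Let $B=\begin{pmatrix}A&x\\ \pm x^T&z\end{pmatrix}$ have the same symmetry type as $A$. Then
\[
\rank B-\rank A=\begin{cases}2,& x\notin W,\\ 1,& x\in W\text{ and }\phi(x)\ne z,\\ 0,& x\in W\text{ and }\phi(x)=z.\end{cases}
\]
In particular, the value $1$ does not occur in the alternating case.
\end{lemma}

\begin{proof}
If $x\notin W$, then $x^T$ is also outside the row span of $A$, so the new column and the new row each raise the rank. If $x=Av$, column and row operations clear $x$ and $\pm x^T$ and leave $z-\phi(x)$ in the corner.
\end{proof}

\begin{lemma}\label{lem:atom}
Let $A$ be a random symmetric or alternating $k\times k$ matrix with independent entries on and above the diagonal, and with at most $s$ exceptional off-diagonal entries in each column. Then for all $w\ne0$ and all $u$,
\begin{equation}\label{eq:atom}
\P(Aw=u\mid\diag A)\le\rho,\qquad\text{where }\rho=\theta^{k-1-s}\ge q^{-k}.
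\end{equation}
\end{lemma}

\begin{proof}
Choose $l$ with $w_l\ne0$. Let $I$ be the set of $i\ne l$ for which $A_{il}$ is near uniform, so that $|I|\ge k-1-s$. Condition on all entries except $A_{il}=\pm A_{li}$ for $i\in I$. For each $i\in I$ the equation $(Aw)_i=u_i$ then prescribes the value of $A_{il}$, and these entries are independent.
\end{proof}

\subsection{The quadratic form}
For symmetric $A$, a probability measure $\mu$ on $\F_q^k$, and $t\in\F_q$, put
\[
S_t=\sum_{x\in W}\mu(x)e(t\phi(x)).
\]

\begin{lemma}\label{lem:quad}
Let $A$ be a symmetric matrix as in Lemma \ref{lem:atom}, with $\rho\le1$. If $q$ is even, assume also that $\P(\diag A=0)\le\rho$. Then $\E|S_t|^2\le2K(\mu)\sqrt\rho$ for every $t\ne0$.
\end{lemma}

\begin{proof}
Write $K=K(\mu)$ and $h=|\ker A|$. As $w$ runs over $\F_q^k$, the vector $Aw$ covers $W$ exactly $h$ times.

{\bf Case 1:} $q$ is odd. We use Weyl differencing. For $x\in W$ we have $\phi(x+Aw)-\phi(x)=w^TAw+2w\cdot x$, so
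\[
|S_t|^2=\frac1h\sum_{x\in W}\ \sum_{w\in\F_q^k}\mu(x)\mu(x+Aw)\,e(tw^TAw+2tw\cdot x).
\]
The inner sum vanishes when $x\notin W$. Indeed, there is then $w_0\in\ker A$ with $e(2tw_0\cdot x)\ne1$, and the substitution $w\mapsto w+w_0$ multiplies the sum by this number. So we may let $x$ run over all of $\F_q^k$. With $g_u(x)=\mu(x)\mu(x+u)$ we obtain $|S_t|^2\le\sum_w|\wh{g_{Aw}}(2tw)|$, and hence
\[
\E|S_t|^2\le\sum_{w,u}\P(Aw=u)\,|\wh{g_u}(2tw)|.
\]
By \eqref{eq:atom} and by Parseval, respectively,
\[
\sum_{w,u}\P(Aw=u)^2\le1+q^k\rho\le2q^k\rho,\qquad
\sum_{w,u}|\wh{g_u}(2tw)|^2=q^k\sum_{u,x}\mu(x)^2\mu(x+u)^2=\frac{K^2}{q^k}.
\]
Cauchy--Schwarz now gives $\E|S_t|^2\le K\sqrt{2\rho}$.

{\bf Case 2:} $q$ is even. Let $b$ be the vector with $b_i^2=tA_{ii}$. Then $tv^TAv=(b\cdot v)^2$ for every $v$. Since $e(y^2)=e(y)$, the inversion formula $\mu(x)=q^{-k}\sum_a\wh\mu(a)e(-a\cdot x)$ gives
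\[
S_t=\frac1h\sum_v\mu(Av)e(b\cdot v)=\frac1h\sum_{a:\,Aa=b}\wh\mu(a).
\]
The last sum has at most $h$ terms, so $|S_t|^2\le\sum_a1_{Aa=b}\,|\wh\mu(a)|^2$. The vector $b$ is determined by $\diag A$, so \eqref{eq:atom} applies to each $a\neq0$. As $K\ge1$ and $\rho\le1$,
\[
\E|S_t|^2\le\P(\diag A=0)+K\rho\le2K\sqrt\rho.\qedhere
\]
\end{proof}

\subsection{The rank statistics under replacement}

\begin{lemma}\label{lem:uniform:sym}
For a uniform alternating or symmetric $n\times n$ matrix $U_n$ we have, respectively,
\[
\|Q(U_n)-Q_{alt}\|_{TV}\le q^{-n},\qquad\|Q(U_n)-Q_{sym}\|_{TV}\le(n+2)q^{-n}.
\]
\end{lemma}

\begin{proof}
Suppose that the first row of $U_l$ is nonzero, with first nonzero entry in position $j$. The principal block indexed by $\{1,j\}$, which has size one or two, is invertible. Given rows $1$ and $j$, its Schur complement is a uniform matrix of the same type, and it has the same corank as $U_l$.

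In the alternating case the block always has size two, so $\|Q(U_l)-Q(U_{l-2})\|_{TV}\le q^{-(l-1)}$. Summing over $l=n+2,n+4,\dots$ gives the first bound.

In the symmetric case the block has size one with probability $1-1/q$ and size two with probability $1/q-q^{-l}$. Hence $d_l=\|Q(U_l)-Q(U_{l-1})\|_{TV}$ satisfies $d_l\le d_{l-1}/q+q^{-l}$ for $l\ge2$. With $Q(U_0)=0$ we have $d_1=1/q$, so $d_l\le lq^{-l}$. Therefore $\sum_{l>n}d_l\le q^{-n}\sum_{i\ge1}(n+i)2^{-i}=(n+2)q^{-n}$.
\end{proof}

Both theorems use the following construction. Let $U$ be a uniform matrix of the same size and type as $M$, independent of $M$. Let $M^{(j)}$ take its first $j$ rows and its first $j$ columns from $U$, and its other entries from $M$. Fix $j\in[n]$ and put
\[
\delta_j=\|Q(M^{(j-1)})-Q(M^{(j)})\|_{TV}.
\]
Deleting row and column $j$ from $M^{(j-1)}$ or from $M^{(j)}$ leaves the same matrix $A$, of size $k=n-1$. In both cases the deleted column is independent of $A$, and in $M^{(j)}$ it is uniform (apart from the zero diagonal entry in the alternating case). Let $\mu$ be the law of the off-diagonal part of this column in $M^{(j-1)}$, and let $\Delta=\mu(W)-|W|/q^k$.

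By Lemma \ref{lem:atom}, the matrix $A$ satisfies \eqref{eq:atom} with $\rho=\theta^{n-2-s}$. Since $W^\perp=\ker A$, Lemma \ref{lem:linear} and \eqref{eq:K} give
\begin{equation}\label{eq:Delta}
\E|\Delta|\le\sqrt{K\rho/q},\qquad\text{where }K=K(\mu)\le C^n\theta^{-s}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
By Lemma \ref{lem:border} and \eqref{eq:Delta} we have $\delta_j\le\E|\Delta|\le C^{n/2}\theta^{(n-1-2s)/2}$. Sum over $j$ and apply Lemma \ref{lem:uniform:sym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
By conditioning, we may assume that the diagonal of $M$ is deterministic. If $q$ is even, the event that it vanishes contributes at most $\eta$. So for even $q$ we may assume that it is nonzero and, after permuting indices, that $M_{nn}\ne0$.

We check that Lemma \ref{lem:quad} applies at every step. We have $\rho\le1$ because $s<n-2$. If $q$ is even and $j<n$, then $M_{nn}$ lies on the diagonal of $A$. If $j=n$, then $A$ is uniform and $\P(\diag A=0)=q^{-k}\le\rho$.

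Now fix $A$, and let $z=M_{jj}$. By Lemma \ref{lem:border}, the rank of $M^{(j-1)}$ equals $\rank A+2$ with probability $1-\mu(W)$, and equals $\rank A$ with probability
\[
\mu\{x\in W:\phi(x)=z\}=\frac{\mu(W)}q+R,\qquad R=\frac1q\sum_{t\ne0}e(-tz)S_t.
\]
For $M^{(j)}$ these probabilities are $1-|W|/q^k$ and $|W|/q^{k+1}$. The probabilities of the increments $0,1,2$ in the two matrices therefore differ by
\[
\Delta/q+R,\qquad(1-1/q)\Delta-R,\qquad-\Delta.
\]
Averaging over $A$ and using \eqref{eq:Delta} and Lemma \ref{lem:quad}, we get
\[
\delta_j\le\E|\Delta|+\E|R|\le\sqrt{K\rho/q}+\sqrt{2K}\,\rho^{1/4}\le3\sqrt K\,\rho^{1/4}\le3C^{n/2}\theta^{(n-2-3s)/4}.
\]
Sum over $j$ and apply Lemma \ref{lem:uniform:sym}, noting that $3n+(n+2)\le5n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
For $n\ge3$ take $s=n/12$. In Theorems \ref{thm:sym} and \ref{thm:alt} the exponent of $C/q$ is then at least $n/48$, and the factor in front is at most $(5\sqrt C)^n$.

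For $n\le2$ there are no exceptional entries. Then $Q(M)$ takes its least possible value with probability at least $1-2C/q$, and by the formulas in the introduction the limit takes this value with probability at least $1-2/q$. So the distance is at most $\min(1,2C/q)\le(C'/q)^{cn}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CTV} K. Costello, T. Tao and V. Vu, \emph{Random symmetric matrices are almost surely nonsingular}, Duke Math. J. 135 (2006), 395--413.

\bibitem{DS} Y. Dodis and A. Smith, \emph{Correcting errors without leaking partial information}, Proc. 37th ACM Symposium on Theory of Computing (2005), 654--663.

\bibitem{FJSS} A. Ferber, V. Jain, A. Sah and M. Sawhney, \emph{Random symmetric matrices: rank distribution and irreducibility of the characteristic polynomial}, arXiv:2106.04049.

\bibitem{FG} J. Fulman and L. Goldstein, \emph{Stein's method and the rank distribution of random matrices over finite fields}, Ann. Probab. 43 (2015), 1274--1314.

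\bibitem{KN} J. Koenig and H. H. Nguyen, \emph{Rank of near uniform matrices}, arXiv:2101.00107.

\bibitem{Lv} N. Lvov, \emph{Universality results for random matrices over finite local rings}, arXiv:2601.10821.

\bibitem{Mac} J. MacWilliams, \emph{Orthogonal matrices over finite fields}, Amer. Math. Monthly 76 (1969), 152--164.

\bibitem{M} K. Maples, \emph{Singularity of random matrices over finite fields}, arXiv:1012.2372.

\bibitem{Se} V. S. Sehrawat, \emph{Arithmetic limiting laws over shifted primes: Hausdorff dimension zero, Fourier decay, and absolute continuity}, arXiv:2603.11196.

\bibitem{Sh} J. Shen, \emph{Quantitative universality for cokernels of matrices with symmetries}, arXiv:2601.09704.

\bibitem{TH} T. Tsurumaru and M. Hayashi, \emph{Dual universality of hash functions and its applications to quantum cryptography}, arXiv:1101.0064.

\bibitem{W} M. M. Wood, \emph{Random integral matrices and the Cohen--Lenstra heuristics}, Amer. J. Math. 141 (2019), 383--398.

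\end{thebibliography}

\end{document}
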